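\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{On the solutions of quadratic congruences in small cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a positive integer and let $f\in\Z[x_1,\dots,x_n]$ be a quadratic polynomial whose Hessian has rank at least four modulo each prime factor of $q$. We prove that the number of solutions of $f(x)\equiv 0 \pmod q$ in any cube of side $B\le q$ is
$$\rho(q)(B/q)^n+O_{n,\eps}(q^{\eps}B^{n-2}),$$
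where $\rho(q)$ is the total number of solutions modulo $q$. In particular, every cube of side $C_{n,\eps}q^{\frac12+\eps}$ contains a solution. For $R$ quadratic congruences to a prime modulus $p$, whose pencil has rank at least $4R$, the number of solutions is
$$p^{-R}B^n+O_{n,\eps}(p^{\eps}B^{n-2R}).$$
The estimates are uniform in the coefficients and in the position of the cube. The exponent $\frac12$ and the powers of $B$ in the error terms cannot be lowered.
\end{abstract}
\maketitle

\section{Introduction}

The problem of small solutions of a quadratic congruence is to decide how large a cube
$$\cB=\{x\in\Z^n: z_i<x_i\le z_i+B,\ 1\le i\le n\}$$
has to be in order to contain a solution of
\begin{equation}\label{cong} f(x)\equiv 0 \pmod q.\end{equation}
Here $f$ is a quadratic polynomial with integer coefficients and the side $B$ is a positive integer. The answer is required to be independent of the coefficients of $f$ and of the point $z\in\Z^n$. Polynomials with small coefficients show that $B$ must be at least of order $q^{\frac12}$, and the question is whether $\frac12$ is the true exponent.

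For a prime modulus $p$, the general method is to complete the exponential sums, as in the work of Tiet\"av\"ainen \cite{T67}, Myerson \cite{M81}, Cochrane \cite{C86}, and Fouvry and Katz \cite{FK01}. At best it counts the solutions of \eqref{cong} with an error of size $p^{\frac{n-1}{2}}$, so it needs
$$B>p^{\frac12+\frac1{2n}}.$$
More is known when $f$ is homogeneous and the cube is centered at the origin. Heath-Brown \cite{HB85} found a nonzero solution of size $O(p^{\frac12}\log p)$ for $n\ge4$, Cochrane \cite{C91} removed the logarithm, and Cochrane and Hakami \cite{CH12} treated primitive solutions modulo $p^2$. For general $q$, the exponents of Schinzel, Schlickewei and Schmidt \cite{SSS80} and of Heath-Brown \cite{HB91} exceed $\frac12$ by an amount depending on $n$. The exponent $\frac12$ has also been reached for some diagonal inhomogeneous congruences, by Cochrane and Zheng \cite{CZ98} modulo a prime, and by Baier, Bhandari and Haldar \cite{BBH24} modulo powers of a fixed prime. These arguments depend on the homogeneity of $f$ or on its diagonal shape.

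In this paper we obtain the exponent $\frac12$, together with an asymptotic formula, for every modulus, every cube and every quadratic polynomial of rank at least four. The Hessian of $f$ is the symmetric integer matrix $M=(\partial^2f/\partial x_i\partial x_j)$. We write $N(\cB)$ for the number of solutions of \eqref{cong} in $\cB$, and $\rho(q)$ for the number of solutions in $(\Z/q\Z)^n$.

\begin{theorem}\label{main}
Suppose that the Hessian of $f$ has rank at least $4$ modulo every prime dividing $q$. Then for every $\eps>0$ and every cube $\cB$ of side $B\le q$,
$$N(\cB)=\rho(q)\Big(\frac Bq\Big)^n+O_{n,\eps}(q^{\eps}B^{n-2}).$$
Moreover $\rho(q)\ge q^{n-2}\varphi(q)$, and every cube of side at least $C_{n,\eps}q^{\frac12+\eps}$ contains a solution of \eqref{cong}.
\end{theorem}

\begin{theorem}\label{mainSys}
Let $p$ be a prime, and let $f_1,\dots,f_R\in\Z[x_1,\dots,x_n]$ be quadratic polynomials with Hessians $M_1,\dots,M_R$. Suppose that $b_1M_1+\dots+b_RM_R$ has rank at least $4R$ for every nonzero $b\in\overline{\F}_p^{\,R}$. Then the number of solutions of $f_1(x)\equiv\dots\equiv f_R(x)\equiv0\pmod p$ in any cube of side $B\le p$ is
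$$\frac{B^n}{p^R}+O_n\big(B^{n-2R}(\log p)^{\frac n2+1}\big).$$
In particular, every cube of side at least $C_np^{\frac12}(\log p)^{\frac{n+2}{4R}}$ contains a solution.
\end{theorem}

For systems of quadratic equations over $\Z$, asymptotic formulas in a number of variables linear in $R$ are due to Rydin Myerson \cite{RM18} and to Kim and Yeon \cite{KY26}. In those results the forms are fixed, whereas our coefficients may be as large as the modulus.

Both proofs rest on one counting principle. In its simplest case it says that, for an invertible $m\times m$ matrix $A$ over $\F_p$ and $X,Y\ge1$, only $O_m(XY)$ residues $a$ admit a nonzero integer solution of
$$y\equiv aAx \pmod p,\qquad |x|\le X,\quad |y|\le Y.$$
This is obvious for $m=1$, and the point is that the exponent does not grow with $m$. We prove it with an interpolation determinant in the style of Laurent \cite{L91} and a zero estimate in the style of Masser and W\"ustholz \cite{MW81} and Philippon \cite{P86}, treating $a$ as an indeterminate. Multiplicities and an indeterminate slope also underlie Lewko's incidence theorem \cite{Le26}, and Konyagin \cite{K10} earlier counted congruence lattices according to their minima. To pass from primes to arbitrary moduli we adapt the height functions of Eskin, Margulis and Mozes \cite{EMM98}, which were applied to real quadratic exponential sums in \cite{BGHM22}.

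\subsection{Sharpness of the results}
Let $k\ge3R-1$ and $n=2k$, let $p>k$ be a prime, and put
$$f_i(x)=\sum_{j=1}^kj^{\,i-1}(x_j^2-x_{k+j}^2),\qquad 1\le i\le R.$$
Every nonzero combination of the Hessians has rank at least $2(k-R+1)\ge4R$. By the Cauchy--Schwarz inequality, the $f_i$ have $\gg_n B^{n-2R}$ common integer zeros in $[1,B]^n$. Thus, apart from the factors $q^\eps$ and $\log p$, the error terms in both theorems are attained whenever $B=o(p^{\frac12})$. If we add $\frac{p-1}2$ to $f_1$, there is no solution in $[1,B]^n$ as long as $kB^2<\frac{p-1}{2}$. Hence the exponent $\frac12$ is optimal.

Some hypothesis on the rank is necessary: if $\nu$ is a quadratic nonresidue, then $x_1^2-\nu x_2^2$ has no zero modulo $p$ in $[1,p-1]^n$. We do not settle the case of rank three, for which see \cite{HB16}.

\section{Proof of Theorem \ref{main}}

We write $e_q(t)=e^{2\pi it/q}$. For a real vector $x$, let $|x|$ be its maximum norm and $\|x\|$ its distance, in this norm, from the nearest integer vector. A star on a sum restricts it to reduced residues, and $\tau$ is the divisor function. Implied constants depend only on the dimensions and on $\eps$, and $\eps$ may be rescaled from one line to the next. Both asymptotic formulas are trivial for $B=1$, so we take $B\ge2$.

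For $d\mid q$, let
$$S_d(a)=\sum_{x\in\cB}e_d(af(x)),\qquad G_d(a)=\sum_{x \bmod d}e_d(af(x)).$$
By orthogonality,
\begin{equation}\label{start}
N(\cB)-\rho(q)\Big(\frac Bq\Big)^n=\frac1q\sum_{d\mid q}\ \sideset{}{^*}\sum_{a\bmod d}\Big(S_d(a)-\Big(\frac Bd\Big)^nG_d(a)\Big).
\end{equation}
Our task is therefore to show that each inner sum is $O(q^{1+\eps}B^{n-2})$.

For an integer $m\times m$ matrix $A$ and a real number $B>0$, define
$$\lambda_{q,B}(A)=\min\Big\{\max\Big(\frac{|x|}B,\frac{B|y|}q\Big):\ (x,y)\in\Z^{2m}\setminus\{0\},\ y\equiv Ax\pmod q\Big\}.$$
The lattice in question has determinant $q^m$, so $\lambda_{q,B}(A)\le1$ by Minkowski's theorem. This quantity controls exponential sums through Davenport's shrinking lemma.

\begin{lemma}[\cite{D05}, Lemma 12.6]\label{shrink}
Let $\gamma$ be a real symmetric $m\times m$ matrix and let $B>1$. Let $W(Z)$ be the number of $(x,u)\in\Z^{2m}$ with $|x|<BZ$ and $|\gamma x-u|<Z/B$. Then $W(1)\ll_m Z^{-m}W(Z)$ for $0<Z\le1$.
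\end{lemma}

\begin{lemma}\label{weyl}
Let $g$ be an integer polynomial of degree at most two in $n$ variables, with Hessian $M$. Let $T$ be an integer $n\times m$ matrix of rank $m$ whose entries are at most $H$ in absolute value, and put $A=T^tMT$. Then for every modulus $q$ and every cube $\cB$ of side $B\ge2$,
$$\Big|\sum_{x\in\cB}e_q(g(x))\Big|\ll H^{O_n(1)}(\log B)^{\frac n2}B^n\big(B\lambda_{q,B}(A)\big)^{-\frac m2}.$$
\end{lemma}

\begin{proof}
Call the sum $S$. Since $g(x+h)-g(x)=x\cdot Mh+g(h)-g(0)$, we have
$$|S|^2\ll\sum_{|h|<B}\prod_{i=1}^n\min\big(B,\|(Mh)_i/q\|^{-1}\big).$$
Let $\mathcal H$ be the set of $h\in\Z^n$ with $|h|<B$ and $\|Mh/q\|<1/B$. Divide the range of $h$ into orthants, and divide $(\mathbb R/\Z)^n$ into half-open cubes of side $1/B$. Taking differences, we see that at most $|\mathcal H|$ vectors $h$ in one orthant have $Mh/q$ in a given cube. Summing over the cubes gives
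$$|S|^2\ll(B\log B)^n|\mathcal H|.$$

Adjoin $n-m$ standard basis vectors to the columns of $T$ to obtain a nonsingular matrix $(T\ T')$. Its determinant and the entries of its inverse are $O(H^m)$. Hence each $h\in\mathcal H$ can be written as $h_0+Tx+T'x'$, where $h_0$ takes $O(H^m)$ values and $x,x'$ are integer vectors of size $O(H^mB)$. Choose also $\beta\equiv Mh/q\pmod{\Z^n}$ with $|\beta|<1/B$.

We classify $h$ according to $h_0$, $x'$, the half-open grid cube of side $B$ containing $x$, and the half-open grid cube of side $1/B$ containing $T^t\beta$. There are $\ll H^{O_n(1)}B^{n-m}$ classes. Two members of one class differ by a vector $Tv$ with $v\in\Z^m$, $|v|<B$ and $\|Av/q\|<1/B$. Thus a class has at most $W(1)$ members, in the notation of Lemma \ref{shrink} with $\gamma=A/q$. The substitution $y=Ax-qu$ shows that $W(\lambda_{q,B}(A))=1$. Therefore $W(1)\ll\lambda_{q,B}(A)^{-m}$, and the lemma follows.
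\end{proof}

The rank hypothesis supplies a suitable matrix $T$ with $m=4$.

\begin{lemma}\label{sieve}
If $q>1$ and the Hessian $M$ has rank at least $4$ modulo every prime dividing $q$, then there is an integer $n\times4$ matrix $T$ with entries $O(q^\eps)$ such that $\det(T^tMT)$ is coprime to $q$.
\end{lemma}

\begin{proof}
The determinant is a polynomial $F$ of degree at most $8$ in the entries of $T$. For each $p\mid q$ it takes a value not divisible by $p$. Indeed, for odd $p$ we may diagonalize $M$, while modulo $2$ the matrix $M$ is alternating and splits off two hyperbolic planes.

Call a residue $c$ modulo $p$ bad if $p\mid F(T)$ for every $T$ whose first entry is $c$. There are at most $\min(8,p-1)$ bad residues. If $q$ has $\omega$ distinct prime factors, inclusion and exclusion shows that at least $9^{-\omega}H-9^{\omega}$ integers in $[1,H]$ avoid the bad residues for every $p\mid q$. This number is positive for $H=2\cdot81^{\omega}\ll q^\eps$. Fix such a first entry, and choose the remaining entries one at a time in the same way.
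\end{proof}

The essential ingredient is the following counting lemma, whose proof is postponed to Section \ref{last}.

\begin{lemma}\label{keyone}
Let $\Pi_0,\Pi_1$ be $m\times2m$ matrices over $\F_p$ which together form an invertible $2m\times2m$ matrix, and let $X\ge Y\ge1$. If $X>Y$, assume that the first $m$ columns of $\Pi_0+t\Pi_1$ are independent for at least one $t\in\F_p$. Then there are $O_m(XY)$ values $t\in\F_p$ such that
$$(\Pi_0+t\Pi_1)w\equiv0\pmod p$$
for some nonzero $w=(u,v)\in\Z^m\times\Z^m$ with $|u|\le X$ and $|v|\le Y$.
\end{lemma}

\subsection{Shortest vectors when the modulus is enlarged}
Fix $q>1$, an integer $m\times m$ matrix $A$ with $\gcd(\det A,q)=1$, and a Euclidean norm on $\mathbb R^{2m}$. The constants below do not depend on these choices. Let $\mu(\Lambda)$ be the length of a shortest nonzero vector of a lattice $\Lambda$. For $d\mid q$ and $a\in\Z$, put
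$$\Lambda(d,a)=\{(x,y)\in\Z^{2m}:y\equiv aAx\pmod d\}.$$
On $\Lambda=\Lambda(d,a)$ consider the maps
\begin{equation}\label{theta}\theta_0(x,y)=\frac{y-aAx}d,\qquad\theta_1(x,y)=-Ax.\end{equation}
The pair $(\theta_0,\theta_1)$ maps $\Lambda$ bijectively onto $\Z^m\times A\Z^m$. It therefore induces an isomorphism
\begin{equation}\label{iso}\Lambda/s\Lambda\cong(\Z/s\Z)^{2m}\qquad\text{for every }s\mid q.\end{equation}
If $dr\mid q$, then for each $t$ modulo $r$ we have
\begin{equation}\label{child}
\Lambda_t:=\Lambda(dr,a+td)=\{w\in\Lambda:\theta_0(w)+t\theta_1(w)\equiv0\pmod r\}.
\end{equation}

\begin{lemma}\label{descent}
With this notation, $\displaystyle\sum_{t\bmod r}\mu(\Lambda_t)^{-2}\ll r^\eps\mu(\Lambda)^{-2}$.
\end{lemma}

\begin{proof}
We prove one inequality suited to large primes and another suited to bounded factors, and then iterate them.

Suppose first that $r=p$ is prime. In a reduced basis of $\Lambda$, a vector of length at most $\eta\mu(\Lambda)$ has coordinates $O(\eta)$. Let $\Pi_0,\Pi_1$ be the matrices of $\theta_0,\theta_1$ in this basis, reduced modulo $p$. By \eqref{iso}, \eqref{child} and Lemma \ref{keyone} with $X=Y$, for each $\eta\ge1$ there are $O(\eta^2)$ values of $t$ with $\mu(\Lambda_t)\le\eta\mu(\Lambda)$. All the ratios $\mu(\Lambda_t)/\mu(\Lambda)$ are at least $1$, so the $j$th smallest is $\gg\sqrt j$. Consequently
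\begin{equation}\label{primestep}
\sum_{t\bmod p}\mu(\Lambda_t)^{-2}\le C(\log p)\,\mu(\Lambda)^{-2},
\end{equation}
where $C$ depends only on $m$.

Now let $r$ be arbitrary. Let $\Gamma$ be a primitive sublattice of $\Lambda$ of rank $k\ge1$, and put $h_t(\Gamma)=[\Gamma:\Gamma\cap\Lambda_t]^{1/k}$. If $w\in\Gamma\cap\Lambda_t\cap\Lambda_{t'}$ and $s=r/\gcd(t-t',r)$, then \eqref{child} gives $\theta_0(w)\equiv\theta_1(w)\equiv0\pmod s$. By \eqref{iso}, $w\in\Gamma\cap s\Lambda=s\Gamma$. Comparing indices, we get $h_t(\Gamma)h_{t'}(\Gamma)\ge s$. If $t'$ is chosen to minimize $h_{t'}(\Gamma)$, it follows that
\begin{equation}\label{linear}
\sum_{t\bmod r}h_t(\Gamma)^{-2}\le\sum_{t\bmod r}\frac{\gcd(t-t',r)}r\le\tau(r).
\end{equation}

Fix $K>2m\log r$. For a lattice $\Gamma$ of rank $k\ge1$, let $\det\Gamma$ be its covolume in its span, and define
$$\psi(\Gamma)=\frac1k\log\det\Gamma-Kk,\qquad\Psi(\Lambda)=\min_{0\ne\Gamma\subset\Lambda}\psi(\Gamma).$$
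The minimum is attained at a primitive sublattice, and Minkowski's theorem gives
\begin{equation}\label{compare}\Psi(\Lambda)=\log\mu(\Lambda)+O_{m,K}(1).\end{equation}
Call a primitive sublattice $\Gamma$ of $\Lambda$ small if $\psi(\Gamma)\le\Psi(\Lambda)+\log r$. We claim that there is at most one small sublattice of each rank.

Suppose that $\Gamma_1\ne\Gamma_2$ are small of rank $k$. Their intersection and sum have ranks $k-j$ and $k+j$ for some $j\ge1$. We use the standard inequality
$$\det(\Gamma_1\cap\Gamma_2)\det(\Gamma_1+\Gamma_2)\le\det\Gamma_1\det\Gamma_2,$$
with $\det\{0\}=1$. Every sublattice of rank $l\ge0$ has $\log\det\ge l\Psi(\Lambda)+Kl^2$, so
$$2k\Psi(\Lambda)+2K(k^2+j^2)\le2k(\Psi(\Lambda)+\log r)+2Kk^2.$$
Thus $K\le k\log r\le 2m\log r$, a contradiction which proves the claim.

Since $r\Lambda\subset\Lambda_t$, we have $\Psi(\Lambda_t)\le\Psi(\Lambda)+\log r$. The minimum defining $\Psi(\Lambda_t)$ is attained at $\Gamma\cap\Lambda_t$ for some primitive $\Gamma\subset\Lambda$, and then $\Psi(\Lambda_t)=\psi(\Gamma)+\log h_t(\Gamma)$. In particular $\Gamma$ is small. Summing \eqref{linear} over the at most $2m$ small sublattices, we obtain
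\begin{equation}\label{smallstep}
\sum_{t\bmod r}e^{-2\Psi(\Lambda_t)}\le2m\,\tau(r)\,e^{-2\Psi(\Lambda)}\qquad\text{whenever }K>2m\log r.
\end{equation}

Finally, choose $P=P(m,\eps)\ge2$ so that $C\log s\le s^\eps$ and $2m\tau(s)\le s^\eps$ for all $s>P$, and take $K=4m\log P+1$. By grouping its small prime factors, write
$$r=p_1\cdots p_k\,r_1\cdots r_l\,r_0,$$
where the $p_i>P$ are primes, not necessarily distinct, $P<r_i\le P^2$ for $i\ge1$, and $r_0\le P$. Enlarge the modulus by these factors one at a time, using \eqref{primestep} for each $p_i$ and then \eqref{smallstep} for each $r_i$. Every factor $s$ other than $r_0$ costs at most $s^\eps$, and $r_0$ costs a constant. The comparison \eqref{compare} is used only twice, before $r_1$ and after $r_0$. This proves the lemma.
\end{proof}

\subsection{An upper bound for the mean value of $\lambda_{q,B}(aA)^{-2}$}

\begin{lemma}\label{mean}
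If $q>1$, $\gcd(\det A,q)=1$ and $B\in[1,q]$ is real, then
$$\sideset{}{^*}\sum_{a\bmod q}\lambda_{q,B}(aA)^{-2}\ll q^{1+\eps}.$$
\end{lemma}

\begin{proof}
Interchanging $x$ and $y$ replaces $a$ and $A$ by their inverses modulo $q$, and $B$ by $q/B$. We may therefore assume that $\kappa=B^2/q$ lies in $[1,q]$. Give $(x,y)$ the usual Euclidean length of $(x/\kappa,y)$. Then $\lambda_{q,B}(aA)\asymp(B/q)\mu(\Lambda(q,a))$, and we have to prove that
\begin{equation}\label{goal}\sideset{}{^*}\sum_{a\bmod q}\mu(\Lambda(q,a))^{-2}\ll q^\eps\kappa.\end{equation}

Multiplying together the prime factors of $q$ one by one, we find an integer $d$ and a prime $p$ with $dp\mid q$ and $d\le\kappa\le dp$. Fix $a$ coprime to $d$, and use the notation \eqref{child} with $r=p$. If $\mathbf e_1,\dots,\mathbf e_m$ is the standard basis of $\Z^m$, then $\Lambda(d,a)$ has the basis
$$(d\mathbf e_1,0),\dots,(d\mathbf e_m,0),\ (\xi_1,\mathbf e_1),\dots,(\xi_m,\mathbf e_m),$$
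where $aA\xi_i\equiv\mathbf e_i\pmod d$ and $|\xi_i|\le d$. The coordinates $(u,v)$ of a vector of length at most $\eta$ satisfy
$$|v|\le\eta,\qquad|u|\le\eta\kappa/d+m\eta\le(m+1)\eta\kappa/d.$$
By \eqref{theta}, the first $m$ columns of the matrix of $\theta_0+t\theta_1$ form the matrix $-(a+td)A$, which is invertible modulo $p$ for some $t$. Hence Lemma \ref{keyone} shows that, for $\eta\ge1$, there are $O(\eta^2\kappa/d)$ values of $t$ with $\mu(\Lambda_t)\le\eta$.

If $a+td$ is coprime to $dp$, then $\mu(\Lambda_t)\ge1$. Indeed, a nonzero vector of $\Lambda_t$ has either $y\ne0$, or $y=0$ and $|x|\ge dp\ge\kappa$. Among these values of $t$, the $j$th smallest $\mu(\Lambda_t)^2$ is therefore $\gg jd/\kappa$. Summing over $j\le p$ and over $a$ modulo $d$, we get
$$\sideset{}{^*}\sum_{a'\bmod dp}\mu(\Lambda(dp,a'))^{-2}\ll\kappa\log p.$$
Now \eqref{goal} follows by applying Lemma \ref{descent} to each $\Lambda(dp,a')$ with $r=q/(dp)$.
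\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}
Let $d\mid q$ and $\gcd(a,d)=1$. For each prime factor of $d$, some $4\times4$ minor of $M$ is not divisible by that prime. So $Mh\equiv0\pmod d$ has at most $d^{n-4}$ solutions. Squaring the sum below, we find that
\begin{equation}\label{gauss}
\Big|\sum_{x\bmod d}e_d(af(x)+v\cdot x)\Big|\le(d^n\cdot d^{n-4})^{\frac12}=d^{n-2}\qquad\text{for all }v\in\Z^n.
\end{equation}

Suppose that $d\le B$. By \eqref{gauss} and completion, the sum of $e_d(af(x))$ over a box with sides at most $d$ is $O(d^{n-2}(\log2d)^n)$. The cube $\cB$ splits into $\lfloor B/d\rfloor^n$ cubes of side $d$ and $O((B/d)^{n-1})$ smaller boxes. Therefore
$$S_d(a)-(B/d)^nG_d(a)\ll B^{n-1}d^{-1}(\log2d)^n.$$
Since $B\le q$, the inner sum in \eqref{start} is $O(q^{1+\eps}B^{n-2})$.

Suppose that $d>B$. Take $T$ from Lemma \ref{sieve} for the modulus $d$, and let $A=T^tMT$. Lemma \ref{weyl} with $g=af$ and $m=4$, followed by Lemma \ref{mean}, gives
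$$\sideset{}{^*}\sum_{a\bmod d}|S_d(a)|\ll d^\eps B^{n-2}\sideset{}{^*}\sum_{a\bmod d}\lambda_{d,B}(aA)^{-2}\ll d^{1+2\eps}B^{n-2}.$$
By \eqref{gauss}, the terms $(B/d)^nG_d(a)$ contribute at most $B^n/d\le qB^{n-2}$. Thus every inner sum in \eqref{start} has the required size. As $\tau(q)\ll q^\eps$, the asymptotic formula follows.

It remains to bound $\rho(q)$ from below. Let $p\mid q$. By \eqref{gauss} we have $\rho(p)\ge p^{n-1}-(p-1)p^{n-3}$, and the gradient of $f$ vanishes at no more than $p^{n-4}$ points of $\F_p^n$. So there are at least $p^{n-1}(1-1/p)$ nonsingular solutions modulo $p$. Hensel's lemma and the Chinese remainder theorem give $\rho(q)\ge q^{n-2}\varphi(q)$.

The main term is consequently $\gg q^{-1-\eps}B^n$, and it exceeds the error term when $C_{n,\eps}q^{\frac12+\eps}\le B\le q$. A cube of side greater than $q$ contains a solution because $\rho(q)>0$. This proves Theorem \ref{main}.

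\section{Proof of Theorem \ref{mainSys}}

For $a\in\F_p^R$, represented by an integer vector, put
$$S(a)=\sum_{x\in\cB}e_p\big(a_1f_1(x)+\dots+a_Rf_R(x)\big),\qquad M(a)=a_1M_1+\dots+a_RM_R.$$
The number of solutions in $\cB$ is
\begin{equation}\label{startSys}\frac{B^n}{p^R}+\frac1{p^R}\sum_{a\ne0}S(a).\end{equation}
For $I\subset\{1,\dots,n\}$, let $M(a)_I$ be the principal submatrix indexed by $I$. Over any field, a symmetric matrix of rank $s$ has an invertible principal submatrix of order $s$. Hence for each nonzero $b\in\overline\F_p^{\,R}$ there is a set $I$ with
\begin{equation}\label{minor}|I|\ge4R,\qquad\det M(b)_I\ne0.\end{equation}

In place of Lemma \ref{keyone} we use the next statement, which is also proved in Section \ref{last}.

\begin{lemma}\label{keymany}
Assume the hypothesis of Theorem \ref{mainSys}, and let $X,Y\ge1$. Let $E$ be the set of $a\in\F_p^R$ such that, for every $I$ with $|I|\ge4R$, the congruence
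$$y\equiv M(a)_Ix\pmod p$$
has a nonzero integer solution $(x,y)$ with $|x|\le X$ and $|y|\le Y$. Then $|E|\ll_n(XY)^R$.
\end{lemma}

\subsection{Estimate of the minima for $R$ congruences}
For $a\ne0$, define
$$\lambda(a)=\max_{|I|\ge4R}\lambda_{p,B}(M(a)_I).$$
We first check that
\begin{equation}\label{lower}\lambda(a)\ge\max(1/B,B/p).\end{equation}
Choose $I$ as in \eqref{minor} with $b=a$, and let $(x,y)$ be a nonzero solution of $y\equiv M(a)_Ix\pmod p$. If both $x$ and $y$ are nonzero, then $\max(|x|/B,B|y|/p)\ge\max(1/B,B/p)$. If one of them is zero, the other is divisible by $p$, and $\max(|x|/B,B|y|/p)\ge1$. Since $1\le B\le p$, this proves \eqref{lower}.

Arrange the nonzero vectors $a$ in increasing order of $\lambda(a)$. If $a$ is the $j$th, then \eqref{lower} allows us to apply Lemma \ref{keymany} with $X=B\lambda(a)$ and $Y=p\lambda(a)/B$. We find that $j\ll p^R\lambda(a)^{2R}$, and so
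\begin{equation}\label{meanSys}
\sum_{a\ne0}\lambda(a)^{-2R}\ll p^R\sum_{j<p^R}\frac1j\ll p^R\log p.
\end{equation}

\subsection{Completing the proof of Theorem \ref{mainSys}}
Given $a\ne0$, let $I$ attain the maximum in the definition of $\lambda(a)$. Apply Lemma \ref{weyl}, taking for the columns of $T$ the standard basis vectors indexed by $I$. Since $|I|\ge4R$ and $B\lambda(a)\ge1$,
$$|S(a)|\ll(\log p)^{\frac n2}B^{n-2R}\lambda(a)^{-2R}.$$
Together with \eqref{startSys} and \eqref{meanSys}, this gives the asymptotic formula. The main term exceeds the error term when $C_np^{\frac12}(\log p)^{\frac{n+2}{4R}}\le B\le p$.

For a cube of side exactly $p$, the argument for \eqref{gauss} gives $|S(a)|\le p^{n-2R}$ for $a\ne0$, so \eqref{startSys} is positive. Hence all larger cubes contain a solution as well, and Theorem \ref{mainSys} is proved.

\section{Proof of Lemmas \ref{keyone} and \ref{keymany}}\label{last}

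We deduce both lemmas from a single statement, Lemma \ref{det}. Two algebraic facts are needed first. One is a form of B\'ezout's theorem.

\begin{lemma}\label{bezout}
Let $\K$ be an algebraically closed field, and let $\mathcal F$ be a family of polynomials of degree at most $D$ whose common zero set in $\K^j$ is finite. If every member of $\mathcal F$ vanishes to order at least $L\ge1$ at every point of a set $E$, then
$$|E|\binom{L+j-1}{j}\le D^j.$$
\end{lemma}

\begin{proof}
Choose $F_1,\dots,F_j$ in the linear span of $\mathcal F$ so that each $F_i$ does not vanish identically on any positive-dimensional component of the zero set of its predecessors. This is possible because $\K$ is infinite. The common zero set of $F_1,\dots,F_j$ is then finite, and B\'ezout's theorem bounds the dimension of $\K[z]/(F_1,\dots,F_j)$ by $D^j$. This algebra maps onto $\prod_{a\in E}\K[z]/\mathfrak m_a^L$, where $\mathfrak m_a$ is the ideal of the point $a$. Each factor has dimension $\binom{L+j-1}j$.
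\end{proof}

The other is a zero estimate. The argument is that of \cite{MW81} and \cite{P86}. We include it because we need the subgroup it produces to be a linear subspace, although the characteristic is positive.

\begin{lemma}\label{zero}
Let $\K$ be algebraically closed of characteristic $p$. Let $\Sigma\subset\K^m$ be a finite set containing $0$, and let $\Sigma_k$ be its $k$-fold sumset, with $\Sigma_0=\{0\}$. Suppose that a nonzero polynomial $F$ of degree at most $D<p$ vanishes on $\Sigma_m$. Then there is a linear subspace $U\subset\K^m$ of codimension $j\ge1$ such that $\Sigma$ meets at most $D^j$ cosets of $U$.
\end{lemma}

\begin{proof}
Put $V_k=\{z:F(z+\sigma)=0\text{ for all }\sigma\in\Sigma_k\}$. Then
$$\K^m\ne V_0\supset V_1\supset\dots\supset V_m\ni0,\qquad V_{k+1}+\Sigma\subset V_k.$$
Hence $\dim V_k=\dim V_{k+1}$ for some $k<m$. Let $V$ be an irreducible component of $V_{k+1}$ of this dimension, and set
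$$U=\{z:V+z=V\},\qquad\Omega=\{z:V+z\subset V_k\}.$$
Then $U$ is a proper additive subgroup of $\K^m$, and $\Sigma\subset\Omega$.

Let $u\in U$. For $v\in V$ and $\sigma\in\Sigma_k$, the polynomial $s\mapsto F(v+su+\sigma)$ vanishes on $\F_p$ and has degree less than $p$, so it is zero. The closure of $V+\K u$ is thus an irreducible subset of $V_k$ containing $V$, and by dimension it equals $V$. It follows that $\K u\subset U$. Therefore $U$ is a linear subspace, of some codimension $j\ge1$.

For $z\in\Omega$, the translate $V+z$ is one of the finitely many components of $V_k$. So $\Omega$ is a finite union of cosets of $U$. It is also the common zero set of the polynomials $z\mapsto F(v+z+\sigma)$ with $v\in V$ and $\sigma\in\Sigma_k$. Restrict these to a complement of $U$ and apply Lemma \ref{bezout} with $L=1$. This shows that there are at most $D^j$ cosets.
\end{proof}

Now let $\Pi(a)$ be an $m\times2m$ matrix whose entries are polynomials of degree at most one in $a=(a_1,\dots,a_R)$ over $\F_p$, and let $X\ge Y\ge1$. We call a point $a\in\F_p^R$ \emph{special} if $\Pi(a)w\equiv0\pmod p$ for some nonzero $w=(u,v)\in\Z^m\times\Z^m$ with $|u|\le X$ and $|v|\le Y$.

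\begin{lemma}\label{det}
There are a constant $C_m$ and a positive integer $L=L(m,X,Y)$ with the following property. Suppose that $C_mXY\le p$, and let $Z\subset\overline\F_p^{\,R}$ be an irreducible variety such that
\begin{itemize}
\item[(i)] for some $b,b'\in Z$, the matrices $\Pi(b)$ and $\Pi(b')$ together form an invertible $2m\times2m$ matrix;
\item[(ii)] either $X=Y$, or the first $m$ columns of $\Pi$ are independent at some point of $Z$.
\end{itemize}
Then there is a polynomial $\Delta\in\F_p[a_1,\dots,a_R]$ of degree at most $C_mXYL$ which is not identically zero on $Z$ and which vanishes to order at least $L$ at every special point of $\F_p^R$.
\end{lemma}

\begin{proof}
Put
$$c=4\,m!\,m^{2m},\qquad C_m=8c^2,\qquad X'=\lceil cX\rceil,\qquad Y'=\lceil cY\rceil,\qquad D=X'Y'-1.$$
Then $X'Y'\le4c^2XY\le p$. Let $\K$ be an algebraic closure of the function field of $Z$, and let $\xi\in\K^R$ be the generic point of $Z$. A polynomial over $\overline\F_p$ vanishes at $\xi$ if and only if it vanishes on $Z$. For $k\ge1$, let
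$$\cG_k=\{(u,v)\in\Z^{2m}:0\le u_i<kX',\ 0\le v_i<kY'\},$$
and put $\Sigma=\Pi(\xi)\cG_1\subset\K^m$. Note that $\Sigma_m\subset\Pi(\xi)\cG_m$.

We claim that $\Sigma$ meets at least $(X'Y')^j$ cosets of any linear subspace $U$ of codimension $j$. Consider the $\F_p$-linear map $\F_p^{2m}\to\K^m/U$ induced by $\Pi(\xi)$, and let the columns of a matrix $W$ be a basis of its kernel. The columns of $\Pi(\xi)W$ lie in $U$, so this matrix has rank at most $m-j$. The same is then true of $\Pi(b)W$ and $\Pi(b')W$. By (i), the rank of $W$ is at most $2(m-j)$. Hence the images in $\K^m/U$ of the columns of $\Pi(\xi)$ span an $\F_p$-space of dimension at least $2j$.

Choose $2j$ columns whose images are independent over $\F_p$. If $X>Y$, then by (ii) the first $m$ columns span $\K^m$, so we may begin this choice with $j$ of them. Let the $2j$ corresponding coordinates of a point of $\cG_1$ vary, and set the others equal to zero. Since $Y'\le X'\le p$, we obtain at least $(X'Y')^j$ distinct cosets, as claimed.

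As $X'Y'>D$, Lemma \ref{zero} now shows that no nonzero polynomial of degree at most $D$ vanishes on $\Pi(\xi)\cG_m$. Consider the matrix
$$\mathcal M(a)=\big((\Pi(a)g)^\alpha\big)_{g,\alpha},$$
whose rows are indexed by $g\in\cG_m$ and whose columns are indexed by the monomials $z^\alpha$ of degree at most $D$ in $m$ variables. The number of columns is
$$J=\binom{D+m}m\ge\frac{(X'Y')^m}{m!},$$
and we have just seen that $\mathcal M(\xi)$ has rank $J$. Let $\Delta(a)$ be a $J\times J$ minor with $\Delta(\xi)\ne0$. Its degree is at most $JD$.

Let $a$ be special, with corresponding vector $w$. If $g$ and $g+w$ both lie in $\cG_m$, they index equal rows of $\mathcal M(a)$. Every row is therefore equal to one indexed by some $g\in\cG_m$ with $g+w\notin\cG_m$. The number of such $g$ is at most
$$|\cG_m|\Big(m\cdot\frac X{mX'}+m\cdot\frac Y{mY'}\Big)\le\frac{2m^{2m}(X'Y')^m}c\le\frac J2.$$
Thus the square matrix defining $\Delta$ has rank at most $J/2$ at $a$. After row operations with constant coefficients, at least $L=\lceil J/2\rceil$ of its rows consist of polynomials vanishing at $a$. So $\Delta$ vanishes there to order at least $L$. Finally, $\deg\Delta\le2LD\le C_mXYL$.
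\end{proof}

\begin{proof}[Proof of Lemma \ref{keyone}]
If $C_mXY>p$, the trivial bound $p$ suffices. Otherwise apply Lemma \ref{det} with $R=1$, $\Pi(t)=\Pi_0+t\Pi_1$ and $Z=\overline\F_p$. Condition (i) holds with $b=0$ and $b'=1$, and (ii) holds by assumption. We obtain a nonzero polynomial in one variable, of degree at most $C_mXYL$, with a root of multiplicity at least $L$ at every special $t$. Hence there are at most $C_mXY$ special values.
\end{proof}

\begin{proof}[Proof of Lemma \ref{keymany}]
Let $C=\max_{m\le n}C_m$. If $CXY>p$, the trivial bound $p^R$ suffices, so assume that $CXY\le p$. Let $L$ be the product over $m\le n$ of the integers $L(m,\max(X,Y),\min(X,Y))$.

Let $Z\subset\overline\F_p^{\,R}$ be any irreducible variety of positive dimension. Its projective closure has a point at infinity, represented by some $b_\infty\ne0$. Choose $I$ as in \eqref{minor} for $b_\infty$, and fix $b\in Z$. As polynomials in $a$, both $\det M(a)_I$ and $\det M(a-b)_I$ have leading form $\det M(a)_I$, which does not vanish at $b_\infty$. So neither vanishes identically on $Z$. Since $Z$ is irreducible, there is $b'\in Z$ for which $M(b')_I$ and $M(b'-b)_I$ are both invertible.

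It follows that conditions (i) and (ii) hold for
$$\Pi(a)=\big(M(a)_I\quad-\mathrm{Id}\big).$$
If $Y>X$, we interchange the two blocks and the roles of $X$ and $Y$. In either case every point of $E$ is special. Taking a power of the polynomial given by Lemma \ref{det}, we obtain a polynomial $\Delta_Z$ of degree at most $CXYL$ which is not identically zero on $Z$ and vanishes to order at least $L$ at each point of $E$.

The common zero set of all the $\Delta_Z$ contains no variety of positive dimension, so it is finite. Lemma \ref{bezout} gives
$$|E|\,\frac{L^R}{R!}\le|E|\binom{L+R-1}{R}\le(CXYL)^R.$$
Therefore $|E|\le R!\,(CXY)^R$.
\end{proof}

\end{document}
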